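# The storage capacity of Storkey's learning rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the storage capacity of a Hopfield network of $n$ neurons trained by Storkey's rule on independent random patterns. The local fields at the stored patterns are asymptotically independent Gaussians with an explicit variance, in a sense strong enough to compute polynomially small probabilities. As a consequence, the threshold for all patterns to be fixed points is $n/\sqrt{2\log n}$, as Storkey predicted heuristically in 1997. We locate the critical window, in which the number of unstable bits is Poisson, and show that the threshold for most patterns is $n/\sqrt{\log n}$. We also show that the patterns have basins of attraction of linear radius throughout the window.

## 1 Introduction

Hopfield networks [Ho82] are the basic model of associative memory. For the Hebb rule, the number of random patterns they store exactly has been known since the work of McEliece, Posner, Rodemich and Venkatesh [MPRV87]. Storkey [St97] introduced an alternative which, like the Hebb rule, is local and sees each pattern only once. It has since become a standard learning rule. On the basis of a heuristic calculation, he predicted that it raises the capacity from order $n/\log n$ to $n/\sqrt{2\log n}$.

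Here we prove this prediction and its converse, and determine the transition down to its critical window. The difficulty is that each update depends on the weights already learned. The noise on a stored pattern is therefore not a sum of independent terms, yet its tail is needed at probabilities of order $n^{-2}$.

**Storkey's rule.** Patterns $\xi^1,\dots,\xi^M\in\{\pm1\}^n$ are presented in order. The weight matrices $W_k=(w^k_{ij})$ are symmetric with zero diagonal. They are defined by $W_0=0$ and, for $i\neq j$,

$$
w^k_{ij}=w^{k-1}_{ij}+\frac1n\Big(\xi^k_i\xi^k_j-\xi^k_ih^k_{ji}-h^k_{ij}\xi^k_j\Big),\qquad h^k_{ij}=\sum_{l\ne i,j}w^{k-1}_{il}\xi^k_l .
$$

Dropping the two terms that contain $h$ gives the Hebb rule. The *margin* of bit $i$ of pattern $\mu$ is

$$
X_i^\mu=\xi_i^\mu\,(W_M\xi^\mu)_i .
$$

A pattern is *stable* if all its margins are positive. It is then a fixed point of the retrieval dynamics $\sigma\mapsto\operatorname{sgn}(W_M\sigma)$, and of its asynchronous versions.

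**Pattern and load assumptions.** We work under the following hypothesis throughout.

**Assumption 1.1.** The bits $\xi_i^\mu$ are independent and uniform on $\{\pm1\}$. The load $\alpha=M/n$ is at most a fixed constant $T$.

We write $\ell=\log n$ and let $\Phi$ be the standard normal distribution function. The letter $C$ denotes constants depending only on $T$. An event has *overwhelming probability* if its complement has probability $O(n^{-L})$ for every fixed $L$.

**Gaussian margins.** For $0\le s\le t$ define

$$
\omega(t)=\tfrac12(e^{2t}-1),\qquad v(s,t)=\tfrac12(e^{t-s}-1)(e^{t+s}-1).
$$

These solve

$$
\omega'=1+2\omega,\quad \omega(0)=0,\qquad \partial_tv=v+\omega,\quad v(s,s)=0. \tag{1.1}
$$

Put $v_\mu=v(\mu/n,\alpha)$. Our main theorem says that the margins behave like independent $N(1,v_\mu)$ variables, far into their lower tails.

**Theorem 1.2.** Let $r\le\ell^2$, and let $(i_a,\mu_a)$, $1\le a\le r$, be distinct pairs. Let $b_a$ be real numbers, with $b_a\le\frac12$ whenever $v_{\mu_a}<\ell^{-3}$. For every fixed $L$, uniformly in these choices,

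$$
\mathbb P\big(X^{\mu_a}_{i_a}\le b_a\text{ for all }a\big)=\big(1+O(n^{-1/10})\big)\prod_{a=1}^r\Phi\Big(\frac{b_a-1}{\sqrt{v_{\mu_a}}}\Big)+O(n^{-L}).
$$

A factor with $v_{\mu_a}=0$ is read as $0$.

**Explicit capacity.** Let $N$ be the number of pairs $(i,\mu)$ with $X_i^\mu\le0$. Define $K$ and $\kappa_n$ by

$$
K=(e^{\alpha}-1)^{-2}=2\ell-\tfrac32\log(2\ell)-\log4+\kappa_n .
$$

**Theorem 1.3.**

1. If $\kappa_n\to\kappa\in\mathbb R$, then $N$ converges in law to a Poisson variable of mean $e^{-\kappa}$.
2. If $\kappa_n\to\kappa\in[-\infty,\infty]$, the probability that all patterns are stable tends to $\exp(-e^{-\kappa})$.
3. Suppose $M\sim cn/\sqrt\ell$ with $c>0$, and $\mu/M\to\theta$. The probability that $\xi^\mu$ is stable tends to $1$ if $c^2(1-\theta^2)<1$ and to $0$ if $c^2(1-\theta^2)>1$. The fraction of stable patterns tends in probability to $1-\sqrt{(1-c^{-2})_+}$.

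In particular, the transition in part 2 occurs at

$$
M=\frac{n}{\sqrt{2\log n}}-\frac{n}{4\log n}+O\Big(\frac{n\log\log n}{(\log n)^{3/2}}\Big).
$$

Part 3 shows that an overloaded network loses its oldest patterns first. Ties play no role, since the proof works equally well with the event $X_i^\mu\le-1/n$.

**Error correction.** Consider the parallel dynamics $\sigma\mapsto\operatorname{sgn}(W_M\sigma)$, with ties broken arbitrarily. Distances are Hamming distances.

**Theorem 1.4.**

1. There is an absolute constant $\rho>0$ with the following property. If $\kappa_n$ is bounded below, then with probability tending to $1$, every stable pattern is reached in $O(\log n)$ steps from every state within distance $\rho n$ of it. Moreover, suppose the bits of a given pattern are flipped independently with a fixed probability $p<\frac12$. Then, in probability, one step returns the state to within distance $o(n)$ of the pattern.
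2. For each $\eta\in(0,\frac12]$ there are $\rho,\alpha_0>0$ with the following property. Fix $a\in(0,\alpha_0]$ and let $M\le an$. With probability tending to $1$, every trajectory that starts within distance $\rho n$ of a stored pattern stays, after $O(\log n)$ steps, within distance
$$
3n\exp\big(-(1-\eta)^2/(e^a-1)^2\big)
$$
of that pattern.

**Comparison to the Hebb rule.** The Hebbian entries below are from [MPRV87, KP88].

| | Hebb | Storkey |
|---|---|---|
| Variance of a margin at small load | $\alpha$ | $(\alpha^2-(\mu/n)^2)/2$ |
| All patterns stable | $n/(4\log n)$ | $n/\sqrt{2\log n}$ |
| Most patterns stable | $n/(2\log n)$ | $n/\sqrt{\log n}$ |
| Bound on the residual error rate at small fixed load | $e^{-c/\alpha}$ | $e^{-(1-o(1))/\alpha^2}$ |

Storkey's value is usually quoted against $n/(2\log n)$. The table shows that it belongs to the stricter criterion. Under the criterion that gives $n/(2\log n)$, his rule does better than predicted by a factor $\sqrt2$.

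**Discussion.** The closest earlier work is [St97], which describes its capacity calculation as heuristic. Storkey's web notes [St] mention a further argument, based on bounds and graphical manipulations, that the capacity greatly exceeds the Hebbian one. We know of no published proof of either side of the threshold. Basins of attraction for the rule were studied in [SV99], and numerical comparisons with other rules appear in [TM20]. For the Hebb rule, retrieval at linear load was established by Newman [Ne88] and by Komlós and Paturi [KP88].

Several techniques come from elsewhere. Lemma 2.1 uses the scheme applied to one-pass stochastic gradient descent by Collins-Woodfin and Paquette [CP23]. One finds a family of quadratic statistics that is closed under taking drifts, bounds the stopped martingale parts, and applies Gronwall's inequality. The Gaussian comparison is Lindeberg's replacement method, arranged to give relative errors; see [GH00] for related results on scalar martingales. The Poisson count follows [MPRV87], and the contraction of errors is in the spirit of [KP88].

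We do not treat biased or correlated patterns, optimize $\rho$, or identify the largest linear load at which approximate retrieval is possible.

**Organization.** Section 2 states three lemmas about the learning process and derives the theorems from them. Section 3 proves the lemmas.

## 2 Main steps of the proof

Let $\mathcal F_k$ be generated by $\xi^1,\dots,\xi^k$, and let $\Delta$ denote an increment from time $k-1$ to time $k$. When discussing step $k$ we abbreviate

$$
\zeta=\xi^k,\quad W=W_{k-1},\quad h=W\zeta,\quad q=\frac{\zeta\cdot h}n,\quad D=\operatorname{diag}(\zeta_1h_1,\dots,\zeta_nh_n).
$$

Since $h^k_{ij}=h_i-w^{k-1}_{ij}\zeta_j$, the rule reads

$$
n\,\Delta W=\zeta\zeta^T-\zeta h^T-h\zeta^T+2W-I+2D. \tag{2.1}
$$

Given $\mathcal F_{k-1}$, the matrices $\zeta\zeta^T$, $\zeta h^T$ and $D$ have means $I$, $W$ and $0$. Hence **$W_k$ is a martingale**. Applying (2.1) to $\zeta$ and using $D\zeta=h$ gives

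$$
W_k\xi^k=(1-q-1/n)\zeta+4h/n. \tag{2.2}
$$

So each pattern will be stored almost exactly when it arrives, and its margins evolve as martingales afterwards.

Our *test vectors* are the coordinate vectors $e_i$, available from time $0$, and the normalized patterns $x^\mu=\xi^\mu/\sqrt n$, available from time $\mu$. The *residual* of a test vector $u$ is $y_k(u)=(I-W_k)u$. If $u$ is available at time $k-1$ and $y=y_{k-1}(u)$, then

$$
n\,\Delta W\,u=\zeta(\zeta\cdot y)-h(\zeta\cdot u)+(Wu-y+2Du). \tag{2.3}
$$

We will see that the inner products of residuals form a closed family of statistics.

Write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. For a random variable $Y$ and a number $B>0$, write $Y=\tilde O(B)$ if $\|Y\|_{L^p}\le(p\ell)^CB$ for all $p\ge2$. By Markov's inequality, this implies $|Y|\le\ell^{C'}B$ with overwhelming probability. Introduce the stopping time

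$$
\tau=\min\{k:\|W_k\|>\ell\}.
$$

An estimate stated "for $k\le\tau$" refers to the variable multiplied by the indicator of $\{k\le\tau\}\in\mathcal F_{k-1}$. All estimates are uniform in their indices.

**Lemma 2.1.** Let $\mu\le k\le\tau\wedge M$, and let $u,u'$ be distinct test vectors available at time $k$. Each of the following is $\tilde O(n^{-1/2})$:

$$
|W_ke_i|^2-\omega(k/n),\qquad |y_k(x^\mu)|^2-v(\mu/n,k/n),\qquad y_k(u)\cdot y_k(u'),
$$

$$
\max_{i,j}|w^k_{ij}|,\qquad \|y_k(x^\mu)\|_\infty,\qquad \|\xi^k-W_k\xi^k\|_\infty .
$$

To remove the stopping time we compare $W_k$ with a simpler process. Let $P_k=\xi^k(\xi^k)^T/n$ and $P_k^\perp=I-P_k$, and set

$$
V_0=0,\qquad V_k=P_k^\perp V_{k-1}P_k^\perp+P_k .
$$

By induction, $0\preceq V_k\preceq I$, and the range of $V_k$ lies in the span of $\xi^1,\dots,\xi^k$.

**Lemma 2.2.** With overwhelming probability, $\tau>M$ and $\max_{k\le M}\|W_k-V_k\|\le C(\alpha+n^{-1/4})$.

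The third lemma describes the increments of the margins. For $k>\mu$ put

$$
\delta_k(i,\mu)=\xi_i^\mu(\Delta W\xi^\mu)_i,\qquad c_k(\mu)=v\big(\tfrac\mu n,\tfrac kn\big)-v\big(\tfrac\mu n,\tfrac{k-1}n\big),
$$

and set both to zero for $k\le\mu$.

**Lemma 2.3.** For $k\le\tau\wedge M$ we have $\delta_k(i,\mu)=\tilde O(n^{-1/2})$ and

$$
\mathbb E\big[\delta_k(i,\mu)\,\delta_k(j,\nu)\mid\mathcal F_{k-1}\big]=\mathbf 1_{\{(i,\mu)=(j,\nu)\}}\,c_k(\mu)+\tilde O(n^{-3/2}).
$$

*Proof of Theorem 1.2.* Define a martingale $Z_k\in\mathbb R^r$ by $Z_k^a=\sum_{j\le k\wedge\tau}\delta_j(i_a,\mu_a)$. By Lemmas 2.1 and 2.2, with overwhelming probability,

$$
\max_a|X^{\mu_a}_{i_a}-1-Z_M^a|\le\ell^Cn^{-1/2}. \tag{2.4}
$$

Let $\varepsilon=n^{-1/8}$. For $\beta\in\mathbb R^r$ set

$$
\psi_k(z)=\prod_{a=1}^r\Phi\Bigg(\frac{\beta_a-z_a}{\big(\varepsilon^2+\sum_{k<j\le M}c_j(\mu_a)\big)^{1/2}}\Bigg),\qquad \hat\psi_k=\psi_k+e^{-\ell^2/4}.
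$$

Then $\psi_{k-1}(z)=\mathbb E\,\psi_k(z+g_k)$, where $g_k$ has independent $N(0,c_k(\mu_a))$ coordinates. Note that $0\le c_k\le C/n$.

For $0\le j\le3$ we have $|\Phi^{(j)}(t)|\le C\ell^j\Phi(t)$ when $t\ge-\ell$, and $|\Phi^{(j)}(t)|\le Ce^{-\ell^2/4}$ when $t\le-\ell$. Hence every partial derivative of $\psi_k$ of order $j\in\{1,2,3\}$ is bounded by $C(\ell/\varepsilon)^j\hat\psi_k$.

The case $j=1$ bounds the gradient of $\log\hat\psi_k$. Since $r\le\ell^2$, it follows that

$$
\tfrac12\hat\psi_k(z)\le\hat\psi_k(z+z')\le2\hat\psi_k(z)\qquad\text{whenever }\|z'\|_\infty\le n^{-1/4}.
$$

Averaging over $z'=g_k$ also gives $\hat\psi_k\le4\hat\psi_{k-1}$.

Now expand $\psi_k(Z_k)$ and $\psi_k(Z_{k-1}+g_k)$ to second order about $Z_{k-1}$, and take conditional expectations. The first-order terms vanish. By Lemmas 2.2 and 2.3, with overwhelming probability the conditional covariances agree entrywise to within $\ell^Cn^{-3/2}$. With overwhelming probability, both increments also have coordinates at most $\ell^Cn^{-1/2}$.

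The derivatives of $\psi_k$ and the stopped increments are deterministically bounded by a power of $n$, and $g_k$ has bounded moments. So the exceptional events contribute $O(n^{-L})$ in expectation. Therefore

$$
\big|\mathbb E\psi_k(Z_k)-\mathbb E\psi_{k-1}(Z_{k-1})\big|\le\ell^C\varepsilon^{-3}n^{-3/2}\,\mathbb E\psi_{k-1}(Z_{k-1})+O(n^{-L}).
$$

Iterate this over $M\le Tn$ steps, using $\sum_kc_k(\mu)=v_\mu$. With $G$ an independent standard Gaussian vector, we obtain

$$
\mathbb P(Z_M^a+\varepsilon G_a\le\beta_a\text{ for all }a)=\big(1+O(\ell^Cn^{-1/8})\big)\prod_a\Phi\Big(\frac{\beta_a}{\sqrt{v_{\mu_a}+\varepsilon^2}}\Big)+O(n^{-L}).
$$

We have $\|G\|_\infty\le\ell$ with overwhelming probability. By (2.4), the choices $\beta_a=b_a-1\pm2\ell\varepsilon$ therefore bound the probability in the theorem from above and below, up to $O(n^{-L})$.

It remains to compare $t=(b_a-1)/\sqrt{v_{\mu_a}}$ with $t'=\beta_a/\sqrt{v_{\mu_a}+\varepsilon^2}$. If $v_{\mu_a}\ge\ell^{-3}$, then $|t'-t|\le\ell^C\varepsilon(1+|t|)$. When also $t\ge-\ell$, this gives $\Phi(t')=(1+O(\ell^C\varepsilon))\Phi(t)$. In all remaining cases, both $\Phi(t)$ and $\Phi(t')$ are $O(e^{-\ell^2/4})$, and so are both products. Since $r\le\ell^2$, the theorem follows. ∎

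*Proof of Theorem 1.3.* Let $p_\mu=\Phi(-v_\mu^{-1/2})$ and $\lambda_n=n\sum_\mu p_\mu$. Write $(N)_r=N(N-1)\cdots(N-r+1)$. For fixed $r$, Theorem 1.2 and the bound $\max_\mu p_\mu\le\lambda_n/n$ give

$$
\mathbb E(N)_r=(1+o(1))\lambda_n^r+o(1). \tag{2.5}
$$

Suppose first that $\kappa_n\to\kappa\in\mathbb R$, so that $K\sim2\ell$ and $\alpha\sim K^{-1/2}$. From

$$
2v(s,\alpha)=K^{-1}-2e^\alpha(\cosh s-1)
$$

we obtain

$$
\frac1{2v(s,\alpha)}\ge K+K^2s^2\quad(0\le s<\alpha),\qquad \frac1{2v(z/K,\alpha)}=K+z^2+o(1),
$$

the latter uniformly for bounded $z$. Recall that $\Phi(-t)\le e^{-t^2/2}/(t\sqrt{2\pi})$, with asymptotic equality as $t\to\infty$. Dominated convergence in the variable $z=K\mu/n$ gives

$$
\lambda_n\sim\frac{n^2}{K}\cdot\frac{e^{-K}}{2\sqrt{\pi K}}\int_0^\infty e^{-z^2}\,dz=\frac{n^2e^{-K}}{4K^{3/2}}\longrightarrow e^{-\kappa}.
$$

By (2.5), the factorial moments of $N$ converge to those of the Poisson law. This proves part 1, and part 2 for finite $\kappa$.

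The quantity $\lambda_n$ is increasing in $M$. Hence $\kappa_n\to\infty$ implies $\lambda_n\to0$, and then $\mathbb EN\to0$. Likewise $\kappa_n\to-\infty$ implies $\lambda_n\to\infty$. Then (2.5) with $r=1,2$ and Chebyshev's inequality give $\mathbb P(N=0)\to0$. This proves part 2.

For part 3, we have $2v_\mu=(c^2(1-\theta^2)+o(1))/\ell$. Thus $np_\mu\to0$ if $c^2(1-\theta^2)<1$, and $np_\mu\to\infty$ if $c^2(1-\theta^2)>1$. The same first and second moment arguments, applied to the $n$ margins of $\xi^\mu$, give the two limits. Averaging them over $\mu$ shows that the fraction of stable patterns converges in $L^1$. ∎

For error correction we need one more consequence of Lemma 2.2. Let $N_\mu(\eta)=\#\{i:X_i^\mu\le\eta\}$.

**Lemma 2.4.** For each $\eta>0$ there are $\rho,\alpha_0>0$ such that, if $\alpha\le\alpha_0$, the following holds with probability tending to $1$. For every $\mu$, a state at distance $s\le\rho n$ from $\xi^\mu$ is mapped to a state at distance at most $s/2+N_\mu(\eta)$ from $\xi^\mu$.

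*Proof.* Take $T=1$. We use two standard estimates for an $m\times M$ matrix $A$ of independent signs [Ve18, Theorems 4.4.5 and 4.6.1]. With probability at least $1-4e^{-t^2}$,

$$
\|A\|\le C(\sqrt m+\sqrt M+t),\qquad \min_{|z|=1}|Az|\ge\sqrt m-C(\sqrt M+t).
$$

Let $\Xi$ be the $n\times M$ matrix of patterns, and let $\Pi$ be the orthogonal projection onto its range. For a set $S$ of neurons, let $I_S$ be the coordinate projection. Then $\|I_S\Pi\|\le\|I_S\Xi\|/\min_{|z|=1}|\Xi z|$.

Take a union bound over sets of size $m=\lceil\rho n\rceil$, with $t^2=2m\log(en/m)$. For small $\rho$ and $\alpha_0$, with probability tending to $1$,

$$
\max_{|S|\le\rho n}\|I_S\Pi\|^2\le C\big(\alpha_0+\rho\log(e/\rho)\big).
$$

Since $V_M=\Pi V_M\Pi$ and $\|V_M\|\le1$, Lemma 2.2 lets us choose $\rho$ and $\alpha_0$ so that

$$
\|I_JW_MI_S\|\le\eta/3\qquad\text{for all }|J|,|S|\le\rho n.
$$

Let $\sigma=\xi^\mu+e$, where $e$ has support $S$ of size $s$, so that $|e|^2=4s$. After one step, bit $i$ can be wrong only if $X_i^\mu\le\eta$ or $|(W_Me)_i|\ge\eta$. For $s=0$ the second case is impossible.

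For $s\ge1$, suppose the second case occurs for more than $s/2$ indices. Choose a set $J$ of $\lfloor s/2\rfloor+1\le s$ of them. Then

$$
\eta^2s/2<|I_JW_Me|^2\le4s\eta^2/9,
$$

which is a contradiction. ∎

*Proof of Theorem 1.4.* For part 1, take $\eta=1/20$ in Lemma 2.4. Here $\alpha\to0$ and $K\ge(2-o(1))\ell$. Since $2v_\mu\le1/K$, Theorem 1.2 gives

$$
\mathbb E\sum_\mu N_\mu(\eta)\le n^2e^{-(0.95)^2K}+o(1)\le n^{0.195+o(1)}.
$$

So, with probability tending to $1$, every $N_\mu(\eta)$ is at most $n^{1/5}$. By Lemma 2.4, the distance to the pattern then falls to at most $3n^{1/5}$ in $O(\log n)$ steps. By the entrywise bound in Lemma 2.1, the remaining errors change each field by at most $\ell^Cn^{-3/10}<n^{-1/4}$.

Apply Theorem 1.2 with $b=0$ and with $b=n^{-1/4}$. The two Gaussian factors agree up to a relative error $O(\ell^Cn^{-1/4})$ and an additive error $O(n^{-L})$, by the comparison at the end of its proof. Hence the expected number of margins in $(0,n^{-1/4}]$ is $O(n^{-1/10}\lambda_n)+o(1)$. This tends to $0$ because $\lambda_n$ is bounded. Thus every stable pattern has all margins above $n^{-1/4}$, and one further step recovers it exactly.

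A randomly flipped pattern has the form $(1-2p)\xi^\mu+e$. Conditionally on the patterns, $e$ has independent centered entries of variance at most $1$. The conditional mean of $|W_Me|^2$ is therefore at most $\|W_M\|_F^2$, which is $o(n)$ by Lemma 2.1. After one step, bit $i$ can be wrong only if $X_i^\mu\le\eta$ or $|(W_Me)_i|\ge(1-2p)\eta$. There are $o(n)$ such bits in probability.

For part 2, put $p=\frac12\exp(-(1-\eta)^2/(e^a-1)^2)$. This bounds $\Phi((\eta-1)/\sqrt{v_\mu})$ for every $\mu$. Take $r=\lceil10\ell\rceil$. Since $p$ is a positive constant, $p^{-r}$ is bounded by a power of $n$, and Theorem 1.2 gives $\mathbb E(N_\mu(\eta))_r\le3(np)^r$. Hence

$$
\mathbb P\big(N_\mu(\eta)\ge2np\big)\le3\Big(\frac{np}{2np-r}\Big)^r=o(n^{-2}).
$$

So all the $N_\mu(\eta)$ are at most $2np$ with probability tending to $1$. Decrease $\alpha_0$ so that $4p\le\rho$. Lemma 2.4 then keeps the trajectory within distance $\rho n$. After $O(\log n)$ steps, it keeps it within distance $4np+1\le6np$. ∎

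## 3 Bounding the error terms

We now prove Lemmas 2.1–2.3, using two standard inequalities valid for $p\ge2$.

- **Hypercontractivity** [OD14, Theorem 9.21]. A polynomial $f$ of degree at most two in independent signs satisfies $\|f\|_{L^p}\le(p-1)\|f\|_{L^2}$.
- **Burkholder's inequality** [Bu73], combined with those of Doob and Minkowski. Martingale differences $d_j$ satisfy
$$
\Big\|\max_k\Big|\sum_{j\le k}d_j\Big|\Big\|_{L^p}\le Cp\Big(\sum_j\|d_j\|_{L^p}^2\Big)^{1/2}.
$$

Thus a sum of at most $Tn$ martingale differences, each $\tilde O(B)$, is $\tilde O(B\sqrt n)$. Bounds of type $\tilde O$ multiply, by Hölder's inequality. They also pass to conditional expectations and to maxima over polynomially many variables.

Put $\hat\omega_k=\|W_k\|_F^2/n$. For $k\le\tau$ we have $\|W\|\le\ell$, so $\|W\|_F$ and $\|W^2\|_F$ are $\tilde O(\sqrt n)$. Also $\operatorname{tr}W=0$. Conditional hypercontractivity gives

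$$
\|h\|_\infty=\tilde O(1),\qquad \zeta\cdot h=\tilde O(\sqrt n),\qquad |h|^2=n\hat\omega_{k-1}+\tilde O(\sqrt n). \tag{3.1}
$$

Likewise, $\zeta\cdot z$ and $h\cdot z=\zeta\cdot Wz$ are $\tilde O(1)$ whenever $z$ is $\mathcal F_{k-1}$-measurable with $|z|=\tilde O(1)$.

### 3.1 Martingales for the quadratic statistics

*Proof of Lemma 2.1.* By (2.2) and (3.1), we have $\|\xi^k-W_k\xi^k\|_\infty=\tilde O(n^{-1/2})$. In particular,

$$
|y_k(x^k)|=\tilde O(n^{-1/2}). \tag{3.2}
$$

The last bracket in (2.3) has norm $\tilde O(1)$. So, for $u$ available at time $k-1$ and $z$ as above,

$$
z\cdot\Delta W\,u=\tilde O(n^{-1}),\qquad |\Delta W\,u|=\tilde O(n^{-1/2}). \tag{3.3}
$$

The first expression is a martingale difference. Taking $z=e_i$ and summing gives the claimed bounds on $w^k_{ij}$ and, with (3.2), on $\|y_k(x^\mu)\|_\infty$.

Now fix two test vectors $u,u'$, possibly equal, and let $k_0$ be the first time both are available. Set $\Gamma_k=y_k(u)\cdot y_k(u')$. For $k>k_0$, writing $y,y'$ for the residuals at time $k-1$,

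$$
\Delta\Gamma=-y\cdot\Delta W\,u'-y'\cdot\Delta W\,u+(\Delta W\,u)\cdot(\Delta W\,u').
$$

By (3.3), the first two terms are martingale differences of size $\tilde O(n^{-1})$.

Expand the last term using (2.3). Since $|\zeta|$ and $|h|$ are $\tilde O(\sqrt n)$, each product involving the last bracket of (2.3) contributes $\tilde O(n^{-3/2})$. So do the products containing $\zeta\cdot h$. By (3.1), what remains gives

$$
(\Delta W\,u)\cdot(\Delta W\,u')=\frac1n\Big[(\zeta\cdot y)(\zeta\cdot y')+\hat\omega_{k-1}(\zeta\cdot u)(\zeta\cdot u')\Big]+\tilde O(n^{-3/2}).
$$

The square bracket is $\tilde O(1)$ and has conditional mean $\Gamma_{k-1}+\hat\omega_{k-1}\,u\cdot u'$. Summing, we find that for $k_0\le k\le\tau\wedge M$,

$$
\Gamma_k=\Gamma_{k_0}+\frac1n\sum_{j=k_0}^{k-1}\big(\Gamma_j+\hat\omega_j\,u\cdot u'\big)+\tilde O(n^{-1/2}). \tag{3.4}
$$

For $u=u'=e_i$ we have $\Gamma_k=1+|W_ke_i|^2$. Averaging (3.4) over $i$ yields the closed equation

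$$
\hat\omega_k=\frac1n\sum_{j<k}(1+2\hat\omega_j)+\tilde O(n^{-1/2}).
$$

By (1.1) and the discrete Gronwall inequality, $\hat\omega_k=\omega(k/n)+\tilde O(n^{-1/2})$. Substitute this into (3.4) and apply Gronwall's inequality again, in three cases.

- If $u=u'=e_i$, then $\Gamma_0=1$, and the limiting equation $\Gamma'=\Gamma+\omega$ has solution $1+\omega$.
- If $u=u'=x^\mu$, then $\Gamma_\mu=\tilde O(n^{-1})$ by (3.2), and the same equation has solution $v(\mu/n,\cdot)$.
- If $u$ and $u'$ are distinct, then $u\cdot u'=\tilde O(n^{-1/2})$. Also $\Gamma_{k_0}=\tilde O(n^{-1/2})$. Indeed, it is zero for two coordinate vectors, and otherwise one residual is bounded by (3.2) while the other is $\tilde O(1)$. Hence $\Gamma_k=\tilde O(n^{-1/2})$.

These are the remaining claims. ∎

### 3.2 The operator norm

*Proof of Lemma 2.2.* Write $P=P_k$. Since $PWP=qP$, equation (2.1) can be rewritten as

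$$
W_k=P^\perp WP^\perp+(1-q)P+\frac{2W-I}n+\frac{2D}n. \tag{3.5}
$$

The last term is small only after cancellation over time, so we separate it. Define a diagonal martingale by $F_0=0$ and $\Delta F=(2/n)D\,\mathbf 1_{\{k\le\tau\}}$. By (3.1) and Burkholder's inequality, $\|F_k\|=\tilde O(n^{-1/2})$.

For $k\le\tau$, writing $F=F_{k-1}$,

$$
\Delta\operatorname{tr}F^2=\frac4n\,\zeta^TFW\zeta+\frac4{n^2}|h|^2 .
$$

The first term is centered because $\operatorname{tr}(FW)=0$. It is $\tilde O(n^{-1})$ because $\|FW\|_F=\tilde O(1)$. The second term is at most $C/n+\tilde O(n^{-3/2})$, by (3.1) and Lemma 2.1.

Put $g=\alpha+n^{-1/4}$. With overwhelming probability, for all $k\le\tau\wedge M$,

$$
\operatorname{tr}F_k^2\le Cg,\qquad \|F_k\|\le\tfrac14n^{-1/4},\qquad |q|\le\tfrac14n^{-1/4}.
$$

We work on this event. Let $E_k=W_k-V_k-F_k$ and $\gamma_k=\max(\|E_k\|,g)$. With $f=\zeta^TF\zeta/n$, equation (3.5) gives

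$$
E_k=B+\frac{2W-I}n,\qquad B=P^\perp E_{k-1}P^\perp-P^\perp FP-PFP^\perp-(q+f)P .
$$

Write $\gamma=\gamma_{k-1}$. Then $|q+f|\le\gamma/2$. Because $F$ is diagonal and $\zeta$ has entries $\pm1$,

$$
\beta^2:=\|P^\perp FP\|^2\le\frac{|F\zeta|^2}n=\frac{\operatorname{tr}F^2}n\le\frac{C\gamma}n .
$$

For a unit vector $z$, put $a=|P^\perp z|$ and $b=|Pz|$. Using $2\beta ab\le2\beta^2a^2/\gamma+\gamma b^2/2$, we get

$$
|z^TBz|\le\gamma a^2+2\beta ab+\tfrac12\gamma b^2\le\gamma+\frac{2\beta^2}\gamma\le\gamma+\frac Cn .
$$

Also $\|W\|\le\gamma+2$. Hence $\gamma_k\le(1+2/n)\gamma_{k-1}+C/n$, with $\gamma_0=g$. It follows that

$$
\gamma_k\le e^{2\alpha}(g+C\alpha)\le Cg\qquad\text{for }k\le\tau\wedge M.
$$

For these $k$ we obtain $\|W_k-V_k\|\le Cg$. In particular $\|W_k\|\le1+Cg<\ell$ for large $n$, which forces $\tau>M$. ∎

### 3.3 Martingales for the margins

*Proof of Lemma 2.3.* We may assume $k>\mu,\nu$. Put $x=x^\mu$ and $x'=x^\nu$, and let $y,y'$ be their residuals at time $k-1$. Define

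$$
Q(a,b)=(\zeta\cdot a)(\zeta\cdot b)-a\cdot b .
$$

Taking coordinate $i$ of (2.3) gives

$$
\delta_k(i,\mu)=n^{-1/2}\xi_i^\mu\Big[Q(e_i,y)-Q(We_i,x)+2x_i\zeta_ih_i\Big]. \tag{3.6}
$$

The two $Q$ terms are $\tilde O(1)$ and the last term is $\tilde O(n^{-1/2})$. This proves the first claim, and shows that the last term contributes $\tilde O(n^{-3/2})$ to the covariance.

For fixed vectors, the fourth moments of independent signs give

$$
\mathbb E\,Q(a,b)Q(a',b')=(a\cdot a')(b\cdot b')+(a\cdot b')(b\cdot a')-2\sum_la_lb_la_l'b_l'. \tag{3.7}
$$

We apply this conditionally on $\mathcal F_{k-1}$, with

$$
(a,b)\in\{(e_i,y),(We_i,x)\},\qquad (a',b')\in\{(e_j,y'),(We_j,x')\}.
$$

By Lemma 2.1, the vectors $b$ and $b'$ have entries $\tilde O(n^{-1/2})$. The last sum in (3.7) is therefore $\tilde O(n^{-1})$. The identities

$$
We_i\cdot x'=x_i'-y_i',\qquad We_i\cdot y'=y_i'-y_{k-1}(e_i)\cdot y'
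$$

show that $a\cdot b'=\tilde O(n^{-1/2})$ in all cases. The same holds for $b\cdot a'$, so the middle term of (3.7) is also $\tilde O(n^{-1})$.

The first terms of (3.7), combined with the signs in (3.6), add up to

$$
\mathbf 1_{\{i=j\}}\,y\cdot y'+(We_i\cdot We_j)(x\cdot x')-w^{k-1}_{ij}\,(y\cdot x'+x\cdot y').
$$

For $i\ne j$ we have $We_i\cdot We_j=y_{k-1}(e_i)\cdot y_{k-1}(e_j)+2w^{k-1}_{ij}$. By Lemma 2.1, with $t=(k-1)/n$, the displayed expression therefore equals

$$
\mathbf 1_{\{(i,\mu)=(j,\nu)\}}\big(v(\mu/n,t)+\omega(t)\big)+\tilde O(n^{-1/2}).
$$

The conditional covariance is this quantity multiplied by $\xi_i^\mu\xi_j^\nu/n$, up to $\tilde O(n^{-3/2})$. The sign is $1$ when the two pairs coincide. Finally, (1.1) gives $(v(\mu/n,t)+\omega(t))/n=c_k(\mu)+O(n^{-2})$, which completes the proof. ∎
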